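\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{numbered}{}[section]
\newenvironment{lemm}{\begin{numbered}{\bf Lemma.}}{\end{numbered}}
\newenvironment{prop}{\begin{numbered}{\bf Proposition.}}{\end{numbered}}
\newenvironment{defi}{\begin{numbered}{\bf Definition.}}{\end{numbered}}
\newenvironment{examples}{\begin{numbered}{\bf Examples.}\rm}{\end{numbered}}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sU}{{\mathcal U}}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\begin{document}

\title{Quasi-lines and minimality, without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14J30, 14J45, 14J60}

\begin{abstract}
We give short proofs of the three main theorems of Bonavero and H\"oring on manifolds containing a quasi-line. The minimal model of a Fano threefold is obtained in one step from a maximal nef divisor. The projective bundle structure is read off from the open set swept out by the quasi-lines through a point. Neither the classification of threefold contractions nor that of Fano bundles is used.
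\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth rational curve $l$ on a complex projective manifold $X$ of dimension $n$ is called a quasi-line when its normal bundle is $\sO_{\PP^1}(1)^{\oplus n-1}$. Such a curve has anticanonical degree $n+1$. Finitely many of its deformations join two general points, and their number is written $e(X,l)$.

\begin{examples}
\begin{enumerate}
\item A line in $\PP^n$ is a quasi-line. It remains one after blowing up a smooth centre disjoint from it, and the exceptional divisor has degree zero on it.
\item In the flag manifold $\PP(T_{\PP^2})$, the preimage of a line of $\PP^2$ is a surface $\mathbb F_1$. A section of self-intersection one of this surface is a quasi-line of the threefold.
\end{enumerate}
\end{examples}

The following notions, which go back to \cite{BBI00,IV03}, are designed to discard divisors like the one in the first example.

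\begin{defi}
A model $(X,l)$ consists of a normal $\Q$-factorial projective variety and a quasi-line in its smooth locus. It is called smooth, or Fano, if $X$ is. We say that $X$ is minimal with respect to $l$ if all nonzero effective divisors have positive degree on $l$.

An equivalence of models is an isomorphism between Zariski neighbourhoods of the quasi-lines that maps one curve onto the other. A morphism of models is a fibration $\varphi:X\to Y$ for which $\varphi(l)$ is again a quasi-line.
\end{defi}

Bonavero and H\"oring \cite{BH07} established three main results about these notions. We reprove each of them in full. The first is the existence of minimal models.

\medskip
\noindent{\bf Theorem A.} {\em Every smooth Fano model $(X,l)$ of dimension three admits a birational morphism $\mu:X\to X'$ with the following properties: $X'$ is projective, $\Q$-factorial and terminal, $\mu$ is an equivalence between $(X,l)$ and $(X',\mu(l))$, and $X'$ is minimal with respect to $\mu(l)$.}
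\medskip

The original proof contracts one divisor at a time. The Fano property may be lost along the way, so it needs Mori's list of extremal contractions \cite{Mo82} and a result of Mori and Mukai \cite{MM83} describing when this happens. We contract all the divisors at once: we add to a general ample divisor as much of them as nefness allows, and take the morphism defined by the sum. There is no induction and no case distinction.

The other two results concern fibrations.

\medskip
\noindent{\bf Theorem B.} {\em Suppose that $(X,l)$ is a smooth Fano model with $\dim X\leq 4$, and that $l$ is a section of a fibration $\varphi:X\to\PP^1$. Then there is a quasi-line on the general fibre of $\varphi$. When $e(X,l)=1$, the manifold $X$ cannot be minimal with respect to $l$.}
\medskip

Here our argument is a shortened form of the original one. It uses the same degeneration, but no longer needs the bound on the pseudo-index \cite[Lemma 4.2]{BH07}, which rests on the characterisation of projective space by Cho, Miyaoka and Shepherd-Barron.

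\medskip
\noindent{\bf Theorem C.} {\em Let $\varphi:(X,l)\to(Y,\varphi(l))$ be a flat morphism of smooth models with one-dimensional fibres, and put $n=\dim X$. Suppose that
\begin{enumerate}
\item $e(X,l)=1$ and $X$ is minimal with respect to $l$;
\item $\varphi^*H\cdot l=1$ for some nef and big line bundle $H$ on $Y$.
\end{enumerate}
Then $Y\simeq\PP^{n-1}$, and $X$ is the projectivisation of a stable vector bundle of rank two on $Y$. If $X$ is Fano, then $n=3$ and $X\simeq\PP(T_{\PP^2})$.}
\medskip

In \cite{BH07} the bundle structure is obtained from the relative contraction theorem, Ando's theorem and the vanishing of a Brauer group. The last assertion is deduced from the classifications of Fano bundles on $\PP^2$, on $\PP^3$ and on $\PP^d$ for $d\geq4$ \cite{SW90a,SW90b,APW94}.

We use none of these. The quasi-lines through a general point sweep out an open set which is a fibre product, and this shows that the fibres of $\varphi$ cannot degenerate. The three classification papers are replaced by a one-page computation with Chern classes, whose only delicate case is settled by a congruence modulo two.

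\medskip
\noindent{\bf Origin of the ideas.} Maximising over a polytope of nef divisors is Bauer's method for Zariski decomposition on surfaces \cite{Ba09}. That smooth Fano threefolds carry Zariski decompositions is known, see \cite[Thm.~3.2.10]{C+25}. Lemma~\ref{open} is a variant of \cite[Lemma 2.3]{BH07}, and Lemma~\ref{chain} refines \cite[Lemma 4.4]{BH07}. Lemma~\ref{base} is due to B\u adescu, Beltrametti and Ionescu \cite{BBI00}, and its proof begins as theirs does. The tangent map in Section~\ref{conic} was used by Ionescu and Naie to prove rationality when $e=1$ \cite[Prop.~3.1]{IN03}. Playing positivity of Segre classes against Schwarzenberger's integrality conditions is a standard method for Fano bundles \cite{SW90b,APW94,MOSa,MOSb}. Detecting jumping lines by Chern classes on the Grassmannian is classical. Numbers in \cite{BH07} refer to the arXiv version.

\section{Notation and basic results}

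The ground field is $\C$. A fibration is a surjective morphism with connected fibres of positive dimension between normal projective varieties. The degree of a curve means its anticanonical degree unless a divisor is specified.

\subsection{Deformations and degenerations}

We need the following standard facts about a nonconstant map $f:\PP^1\to X$ to a projective manifold of dimension $n$ \cite[II.1.2, II.3.5, II.3.11, II.3.14]{Ko96}.

\begin{enumerate}
\item[(R1)] The space of morphisms $\PP^1\to X$ has dimension at least $\deg f^*T_X+n$ at $[f]$.
\item[(R2)] If $f^*T_X\simeq\sO(2)\oplus\sO^{\oplus n-1}$, the universal family of deformations of the curve is \'etale over $X$ along it. If $f^*T_X\simeq\sO(2)\oplus\sO(1)^{\oplus n-1}$, the same holds for the deformations fixing a marked point, away from that point.
\item[(R3)] A rational curve through a very general point is free, so it has degree at least $2$. Given $x\in X$, a rational curve through $x$ and a very general point is very free, so it has degree at least $n+1$.
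\item[(R4)] If $n\geq3$, a general deformation of a very free curve is an embedding.
\end{enumerate}

Let $(X,l)$ be a smooth model and $x\in X$ a general point. In the component of the Chow scheme containing $[l]$, consider the cycles through $x$. Let $\sH_x$ be the normalisation of a component of this locus whose general member is a quasi-line. All its cycles are connected and have rational components. The normalised incidence variety $\sU_x$ comes with maps
\[
\sH_x\xleftarrow{\ q\ }\sU_x\xrightarrow{\ p\ }X .
\]
The map $p$ is surjective and generically finite, and it is birational if $e(X,l)=1$.

Let $V\subset\sH_x$ be the open set of quasi-lines $l_v$. It is smooth of dimension $n-1$. By (R2), $p$ is \'etale on $q^{-1}(V)\setminus p^{-1}(x)$, so its image
\[
U=\bigcup_{v\in V}\,l_v\setminus\{x\}
\]
is open in $X$.

\subsection{Two lemmas}

\begin{lemm}\label{positive}
In a smooth model $(X,l)$, an effective divisor $D$ that meets $l$ has $D\cdot l>0$. In particular $D\cdot l\geq0$ for every effective $D$, and $D\cdot l>0$ if $h^0(X,D)\geq2$.
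\end{lemm}

\begin{proof}
By (R2), the deformations of $l$ through a point of $D\cap l$ dominate $X$. So one of them meets $D$ without lying in it. If $h^0(X,D)\geq2$, some member of $|D|$ meets $l$.
\end{proof}

\begin{lemm}\label{open}
Let $(X,l)$ be a smooth model with $e(X,l)=1$.
\begin{enumerate}
\item The map $p:q^{-1}(V)\setminus p^{-1}(x)\to U$ is an isomorphism, and no reducible cycle of $\sH_x$ meets $U$.
\item If $X$ is minimal, every prime divisor not containing $x$ meets $U$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Zariski's main theorem the fibres of $p$ are connected. A point where $p$ is \'etale is therefore a whole fibre, which gives (1). A divisor as in (2) meets $l_v$, necessarily at a point other than $x$.
\end{proof}

\section{Minimality and the nef cone}

On a Fano manifold, numerically equivalent divisors are $\Q$-linearly equivalent. The Mori cone is generated by finitely many rational curves, so the nef cone is rational polyhedral. Every nef $\Q$-divisor is semiample \cite[Thms.~3.3 and 3.7]{KM98}.

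We also use the negativity lemma \cite[Lemma 3.39]{KM98}: for a birational morphism of normal projective varieties, an exceptional $\Q$-Cartier divisor that is nonpositive on all contracted curves is effective.

\begin{proof}[Proof of Theorem A]
Consider the prime divisors of degree zero on $l$. By Lemma~\ref{positive} they are disjoint from $l$, and no effective combination of them moves. Hence they are linearly independent in $N^1(X)_\R$, and no nonzero effective rational combination of them is nef. In particular there are finitely many, say $D_1,\dots,D_k$.

\smallskip
{\em Step 1. The morphism.} Each face $\Phi$ of the nef cone spans, together with the $D_i$, a subspace $\langle\Phi,D_1,\dots,D_k\rangle$ of $N^1(X)_\R$. Choose an ample divisor $A$ outside those of these finitely many subspaces that are proper. The rational polyhedron
\[
P=\Bigl\{(a_i)\in\R_{\geq0}^k\ :\ A+\sum a_iD_i\text{ is nef}\Bigr\}
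\]
contains $0$. It is bounded, because a rational unbounded direction would be a nonzero nef effective combination of the $D_i$.

Take a vertex of $P$ where $\sum a_i$ is maximal, and put $L=A+\sum a_iD_i$. This $\Q$-divisor is nef and big. It therefore defines a birational morphism $\mu:X\to X'$ onto a normal projective variety, which contracts exactly the curves $C$ with $L\cdot C=0$.

\smallskip
{\em Step 2. The exceptional locus is $\bigcup D_i$.} A contracted curve is negative on $L-A=\sum a_iD_i$, so it lies in some $D_i$.

Conversely, fix $i$. By maximality, $L+\varepsilon D_i$ is not nef for any $\varepsilon>0$. So one of the rational curves $C$ generating the Mori cone has $L\cdot C=0$ and $D_i\cdot C<0$. By (R1), the normalisation map of $C$ deforms in a family of dimension at least $4>\dim\operatorname{Aut}\PP^1$, so $C$ moves. Its deformations lie in the surface $D_i$, hence sweep it out, and $\mu$ contracts them.

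Thus $\mu$ is an isomorphism near $l$. Every prime divisor of $X'$ is the image of a prime divisor other than the $D_i$, so it has positive degree on $\mu(l)$.

\smallskip
{\em Step 3. The singularities.} Let $\Phi$ be the face of the nef cone having $L$ in its relative interior. The rational classes in that interior are semiample and vanish on the same curves as $L$, so they are pull-backs from $X'$. Since $\langle\Phi,D_1,\dots,D_k\rangle$ contains $A$, it is all of $N^1(X)_\R$. Hence every divisor on $X$ is $\Q$-linearly equivalent to a pull-back plus a combination of the $D_i$. Pushing forward shows that $X'$ is $\Q$-factorial.

Write $K_X=\mu^*K_{X'}+G$. The exceptional divisor $G$ is negative on all contracted curves, because $X$ is Fano. So $G$ is effective, and its support contains these curves, hence every $D_i$. As $X$ is smooth, $X'$ is terminal.
\end{proof}

\noindent{\bf Remark.} The dimension was used only to see that the curves in the ray of $C$ sweep out $D_i$. So Theorem~A holds in any dimension for Fano manifolds without small elementary contractions.

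\section{Fibrations between models}

\subsection{Fibrations over a curve}

\begin{lemm}\label{chain}
Let $F$ be a Fano manifold of dimension $m\leq3$ and $x\in F$ a very general point. Let $B\subset F$ be a closed set of codimension at least two with $x\notin B$. Given these, let $y\in F$ be very general.

Then every connected effective $1$-cycle $Z$ with rational components that contains $x$ and $y$ and has degree at most $m+1$ is a single very free curve of degree $m+1$, disjoint from $B$.
\end{lemm}

\begin{proof}
Suppose that no component contains both points. By (R3), $x$ and $y$ lie on two distinct free components. So $m=3$, and $Z$ consists of two intersecting free curves of degree $2$. By (R2), only finitely many free curves of degree $2$ pass through $x$, and those meeting their union depend on at most one parameter. The latter do not reach $y$, a contradiction.

Hence some component contains $x$ and $y$. By (R3) it is very free of degree at least $m+1$, so it equals $Z$ and has degree $m+1$. By (R2), the curves of this kind through $x$ that meet $B$ depend on at most $m-2$ parameters. Again they do not reach $y$.
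\end{proof}

\begin{proof}[Proof of Theorem B]
Let $F$ be a general fibre, a Fano manifold of dimension $m=n-1$. The rational curves of degree one on $X$ form a bounded family and are not free, so they lie in a proper closed subset $N_0\subset X$. Choose a very general point $x\in F\setminus N_0$.

For $y\in F$ very general, take a cycle $\Gamma$ of $\sH_x$ through $y$. Since $F\cdot\Gamma=1$, this cycle is the sum of a section $l_1$ and of curves in fibres. As $\Gamma$ is connected and $l_1$ meets $F$ only once, the part $Z$ of $\Gamma$ lying in $F$ is connected and contains $x$, $y$ and $l_1\cap F$. Its degree is at most $-K_X\cdot\Gamma-1=m+1$. By Lemma~\ref{chain}, $Z$ is a very free curve of degree $m+1$ on $F$, and so $l_1$ has degree one.

If $m=3$, a general deformation of $Z$ is a quasi-line by (R4). If $m=2$, the del Pezzo surface $F$ is not $\PP^1\times\PP^1$, since $Z$ has odd degree. It then has a birational morphism to $\PP^2$, and we take the preimage of a general line. If $m=1$, we take $F$ itself.

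Assume now that $e(X,l)=1$ and that $X$ is minimal. Let $N$ be the closure of the union of all sections of degree one that occur in cycles of $\sH_x$. Then $x\notin N$, since $N\subset N_0$. By Lemma~\ref{open}(1), $N$ is disjoint from $U$, so by Lemma~\ref{open}(2) it contains no divisor. All components of $N$ dominate $\PP^1$, hence $B=N\cap F$ has codimension at least two in $F$. For $y$ very general with respect to this $B$, Lemma~\ref{chain} says that $Z$ misses $B$. But $Z$ contains the point $l_1\cap F$ of $B$, a contradiction.
\end{proof}

\subsection{Conic bundles}\label{conic}

We first identify the base. The result is from \cite{BBI00}, and we include a proof.

\begin{lemm}\label{base}
Let $(Y,l')$ be a smooth minimal model of dimension $d$, and let $H$ be a nef and big divisor with $H\cdot l'=1$. Then $(Y,H)\simeq(\PP^d,\sO(1))$.
\end{lemm}

\begin{proof}
The polynomial $\chi(K_Y+tH)$ has degree $d$. By Kawamata--Viehweg vanishing it equals $h^0(K_Y+tH)$ for integers $t\geq1$. It vanishes at $t=1,\dots,d$, because there $(K_Y+tH)\cdot l'<0$. So it does not vanish at $d+1$, and minimality gives $-K_Y\sim(d+1)H$.

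Thus $Y$ has a $K_Y$-negative extremal ray, whose length $\ell$ is at least $d+1$. The nontrivial fibres of its contraction have dimension at least $\ell-1$ \cite[Thm.~1.1]{Wi91}. Hence $Y$ has Picard number one and $H$ is ample. By \cite{KO73}, a $d$-dimensional manifold with $-K_Y\sim(d+1)H$ and $H$ ample is $(\PP^d,\sO(1))$.
\end{proof}

We write $\PP(E)$ for the bundle of one-dimensional quotients of $E$, and $\xi$ for its tautological class. On $\PP(E)$, the letter $H$ also denotes the pull-back of the hyperplane class.

\begin{prop}\label{bundle}
Under the hypotheses of Theorem~C, put $d=n-1$. Then $d\geq2$, $Y\simeq\PP^d$, and $X\simeq\PP(E)$ for a stable rank two bundle $E$ with $c_1(E)=-1$.
\end{prop}

\begin{proof}
By hypothesis (2), $l\to\varphi(l)$ is an isomorphism. So $Y$ is minimal, and Lemma~\ref{base} gives $(Y,H)\simeq(\PP^d,\sO(1))$.

Fix a general $x\in X$. Put $y_0=\varphi(x)$, and let $\pi:Y\setminus\{y_0\}\to\PP^{d-1}$ be the projection from $y_0$. Each $l_v$ maps isomorphically onto a line through $y_0$, which defines a morphism $g:V\to\PP^{d-1}$. Lemma~\ref{open}(1) now gives an isomorphism over $Y$
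\begin{equation}\label{product}
U\simeq V\times_{\PP^{d-1}}(Y\setminus\{y_0\}).
\end{equation}
Thus $U\cap\varphi^{-1}(y)\simeq g^{-1}(\pi(y))$ for $y\neq y_0$. Taking $y$ general, we see that the general fibre of $g$ is an irreducible curve.

\smallskip
{\em Step 1. The preimage of a prime divisor $\Delta\subset Y$ is irreducible.} We may choose $x$ so that $y_0\notin\Delta$. Then $\pi(\Delta)=\PP^{d-1}$, so $U\cap\varphi^{-1}(y)$ is irreducible for general $y\in\Delta$. Every component of $\varphi^{-1}(\Delta)$ dominates $\Delta$ by flatness, and meets $U$ by Lemma~\ref{open}(2). So there is only one component.

\smallskip
{\em Step 2. The generic fibre of $\varphi$ is a projective line.} Let $\tau:V\to\PP^d$ send $v$ to the tangent direction of $l_v$ at $x$. Then $g$ is the composite of $\tau$ with the linear projection $\PP^d\dashrightarrow\PP^{d-1}$ induced by $d\varphi_x$.

The preimage $S$ of a general line through $y_0$ is a smooth surface by Bertini's theorem. The curves $l_v$ on $S$ are parametrised by a fibre of $g$, so they form an irreducible family. Adjunction gives $-K_S\cdot l_v=(d+2)-(d-1)=3$, that is, $l_v^2=1$. Two distinct curves of the family therefore have distinct tangents at $x$.

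Hence $\tau$ is generically injective, and so birational. By \eqref{product}, $X$ is birational to $Y\times\PP^1$ over $Y$.

\smallskip
{\em Step 3. The bundle.} Let $\Sigma\subset X$ be the closure of a rational point of the generic fibre. An ample divisor on $X$ is linearly equivalent to a positive multiple of $\Sigma$ plus a combination of prime divisors not dominating $Y$. By flatness and Step 1, these prime divisors are rational multiples of pull-backs. So $\Sigma$ is positive on every curve in a fibre.

All fibres have $\Sigma$-degree one, so they are irreducible and generically reduced. Being local complete intersections, they are reduced. They have arithmetic genus zero by flatness, so they are isomorphic to $\PP^1$. Hence $X\simeq\PP(E)$ with $E=\varphi_*\sO_X(\Sigma)$.

\smallskip
{\em Step 4. Stability.} We have $-K_X=2\xi+(d+1-c_1(E))H$. Intersecting with $l$ gives $2\,\xi\cdot l=1+c_1(E)$. After a twist we may thus assume $c_1(E)=-1$ and $\xi\cdot l=0$. Minimality then gives $H^0(Y,E)=H^0(X,\xi)=0$, which for $c_1(E)=-1$ means that $E$ is stable. This also excludes $d=1$, where $\chi(E)=1$.
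\end{proof}

\section{Fano bundles}

The next statement completes the proof of Theorem~C. It is contained in the classifications quoted in the introduction, but we prove it directly.

\begin{prop}\label{fano}
Let $E$ be a stable rank two bundle on $\PP^d$, $d\geq2$, with $c_1(E)=-1$. If $X=\PP(E)$ is Fano, then $d=2$ and $X\simeq\PP(T_{\PP^2})$.
\end{prop}

\begin{proof}
Write $c_2$ for the integer $c_2(E)$. Bogomolov's inequality $c_1^2\leq4c_2$ for stable bundles \cite[Thm.~7.3.1]{HL10} gives $c_2\geq1$. We draw two consequences from the ampleness of $-K_X=2\xi+(d+2)H$.

First, suppose that $E$ splits on some line as $\sO(a)\oplus\sO(-1-a)$ with $a\geq0$. The section defined by the second summand has degree $d-2a$, so
\begin{equation}\label{jump}
2a<d .
\end{equation}

Second, put $\zeta=2\xi+H$ and $\delta=\sqrt{4c_2-1}$. Then $\zeta^2=-\delta^2H^2$, $\zeta\cdot H^d=2$ and $-K_X=(d+1)H+\zeta$. Hence
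\[
0<(-K_X)^j\cdot H^{d+1-j}=\frac2\delta\operatorname{Im}\bigl((d+1+i\delta)^j\bigr)\qquad(1\leq j\leq d+1).
\]
So the argument of $d+1+i\delta$ is less than $\pi/(d+1)$, that is,
\[
4c_2-1<(d+1)^2\tan^2\frac{\pi}{d+1}.
\]
The right-hand side decreases with $d$. It equals $16$ for $d=3$ and $25(5-2\sqrt5)<14$ for $d=4$. Therefore
\begin{equation}\label{bound}
c_2\leq4\ \text{ if }d=3,\qquad c_2\leq3\ \text{ if }d\geq4 .
\end{equation}

If $d\geq3$, put $k=c_2/2$. On a linear subspace $\PP^3$ with hyperplane class $h$, we have
\[
\operatorname{ch}E=2-h+(\tfrac12-2k)h^2+(k-\tfrac16)h^3 .
\]
Comparing Chern characters gives, in $K(\PP^3)\otimes\Q$,
\begin{equation}\label{kclass}
[E]=(k+1)\bigl([\sO]+[\sO(-1)]\bigr)-k\bigl([\sO(1)]+[\sO(-2)]\bigr).
\end{equation}
These four line bundles form a $\mathbb Z$-basis of $K(\PP^3)$. So $k$ is an integer, and \eqref{kclass} holds in $K(\PP^3)$.

Let $G$ be the Grassmannian of lines in $\PP^d$, and let $\alpha:I\to\PP^d$ and $\beta:I\to G$ be the projections of the incidence variety.

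\smallskip
{\it 1st case: $d\geq4$.} As $c_2$ is even and positive, \eqref{bound} gives $c_2=2$. Riemann--Roch on a linear subspace $\PP^4$ then yields
\[
\chi\bigl(E|_{\PP^4}(-2)\bigr)=\frac{c_2(c_2+2)}{12}=\frac23,
\]
which is absurd.

\smallskip
{\it 2nd case: $d=3$.} Here $k\in\{1,2\}$ by \eqref{bound}. By \eqref{jump}, $E(1)$ has no $H^1$ on any line. So $W=\beta_*\alpha^*E(1)$ is a vector bundle of rank three, and the higher direct image vanishes.

Let $Q=\beta_*\alpha^*\sO(1)$ be the tautological rank two bundle, with $c(Q)=1+s+r$. Note that $r^2$ is the class of a point of $G$. Twisting \eqref{kclass} by $\sO(1)$ and applying $\beta_!\alpha^*$ gives
\[
[W]=(k+1)\bigl([Q]+[\sO]\bigr)-k[S^2Q].
\]
Since $c(S^2Q)=(1+s)(1+2s+4r)$, we find, modulo two,
\[
c(W)\equiv\frac{(1+s+r)^{k+1}}{(1+s)^k}=(1+s)+(k+1)\,r+\binom{k+1}{2}r^2 .
\]
Thus $c_4(W)$ is odd for $k=1,2$. This is impossible for a bundle of rank three.

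\smallskip
{\it 3rd case: $d=2$.} By \eqref{jump}, $E$ splits as $\sO\oplus\sO(-1)$ on every line. We conclude with the usual proof of Van de Ven's theorem \cite{VdV72}.

The sheaf $\beta_*\alpha^*E$ is a line bundle $\sO(-b)$ on the dual plane $G$, and $\beta^*\sO(-b)$ is a subbundle of $\alpha^*E$. Let $h$ and $h'$ be the pull-backs to $I$ of the hyperplane classes of $\PP^2$ and $G$. Then $h^2$ and $h'^2$ are independent, and $hh'=h^2+h'^2$. The quotient line bundle has class $bh'-h$, so
\[
c_2h^2=-bh'(bh'-h)=bh^2+(b-b^2)h'^2 .
\]
As $c_2\geq1$, this forces $b=1$. The quotient therefore defines a morphism $I\to\PP(E)$ over $\PP^2$ of degree one on every fibre. It is an isomorphism, and $I\simeq\PP(T_{\PP^2})$.
\end{proof}

\begin{thebibliography}{APW94}

\bibitem[APW94]{APW94} V.~Ancona, T.~Peternell, J.~A.~Wi\'sniewski, {\em Fano bundles and splitting theorems on projective spaces and quadrics}, Pacific J. Math. 163 (1994), 17--42.

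\bibitem[Ba09]{Ba09} T.~Bauer, {\em A simple proof for the existence of Zariski decompositions on surfaces}, J. Algebraic Geom. 18 (2009), 789--793.

\bibitem[BBI00]{BBI00} L.~B\u adescu, M.~C.~Beltrametti, P.~Ionescu, {\em Almost-lines and quasi-lines on projective manifolds}, in: Complex analysis and algebraic geometry, de Gruyter, 2000, 1--27.

\bibitem[BH07]{BH07} L.~Bonavero, A.~H\"oring, {\em Quasi-lines and their degenerations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6 (2007), 359--383; arXiv:math/0702484.

\bibitem[C+25]{C+25} I.~Cheltsov, D.~Hwang, A.~K\"uronya, A.~Laface, F.~Mangolte, A.~Massarenti, J.~Park, J.~Zhao, {\em On K-stability of Fano's last Fanos}, arXiv:2507.08528.

\bibitem[HL10]{HL10} D.~Huybrechts, M.~Lehn, {\em The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[IN03]{IN03} P.~Ionescu, D.~Naie, {\em Rationality properties of manifolds containing quasi-lines}, Internat. J. Math. 14 (2003), 1053--1080.

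\bibitem[IV03]{IV03} P.~Ionescu, C.~Voica, {\em Models of rationally connected manifolds}, J. Math. Soc. Japan 55 (2003), 143--164.

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, {\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KO73]{KO73} S.~Kobayashi, T.~Ochiai, {\em Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem[Ko96]{Ko96} J.~Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[MM83]{MM83} S.~Mori, S.~Mukai, {\em On Fano 3-folds with $B_2\geq2$}, Adv. Stud. Pure Math. 1 (1983), 101--129.

\bibitem[Mo82]{Mo82} S.~Mori, {\em Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982), 133--176.

\bibitem[MOSa]{MOSa} R.~Mu\~noz, G.~Occhetta, L.~E.~Sol\'a Conde, {\em Uniform vector bundles on Fano manifolds and applications}, arXiv:0911.2606.

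\bibitem[MOSb]{MOSb} R.~Mu\~noz, G.~Occhetta, L.~E.~Sol\'a Conde, {\em On rank 2 vector bundles on Fano manifolds}, arXiv:1104.1490.

\bibitem[SW90a]{SW90a} M.~Szurek, J.~A.~Wi\'sniewski, {\em On Fano manifolds, which are $\PP^k$-bundles over $\PP^2$}, Nagoya Math. J. 120 (1990), 89--101.

\bibitem[SW90b]{SW90b} M.~Szurek, J.~A.~Wi\'sniewski, {\em Fano bundles over $\PP^3$ and $Q_3$}, Pacific J. Math. 141 (1990), 197--208.

\bibitem[VdV72]{VdV72} A.~Van de Ven, {\em On uniform vector bundles}, Math. Ann. 195 (1972), 245--248.

\bibitem[Wi91]{Wi91} J.~A.~Wi\'sniewski, {\em On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. 417 (1991), 141--157.

\end{thebibliography}

\end{document}
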